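\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{algo}[theorem]{Algorithm}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{A Drone Can Hear the Shape of a Room from Noisy Echoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boutin and Kemper proved that four non-coplanar microphones on a randomly placed drone sort the first-order echoes of a room correctly with probability one, provided the measurements are exact. We allow arbitrary measurement errors of size at most $\eps$ and determine how fast the probability of a wrong match tends to zero. If the loudspeaker is fixed in the room, it is $O(\eps\log(1/\eps))$. This order is optimal, and the bound is uniform over rooms. If the drone carries the loudspeaker, the same optimal order holds as long as it stays away from the walls. Without that condition the order can be worse. We prove a bound of $\eps^{3/4}$, up to a logarithmic factor, for every room and every drone, and show that the exponent $3/4$ is optimal. The proofs use Fourier analysis and log canonical thresholds, and need no computer.
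\end{abstract}

\maketitle

\section*{Introduction}

A loudspeaker emits a short pulse in a room with finitely many planar walls, and four microphones on a drone record the first-order echoes. Each arrival time gives the distance from a microphone to a \emph{mirror point}, the reflection of the loudspeaker in the plane of a wall. The distances carry no labels, and a wall may be audible to only some of the microphones. To locate the walls one has to decide which quadruples of distances belong together. A wrong decision can produce a \emph{ghost wall}.

Dokmani\'c et al.~\cite{DPWLV} showed that the echoes can be sorted for almost all independent placements of the microphones. Boutin and Kemper~\cite{BK} proved that it suffices to move one rigid non-coplanar array. They accept a quadruple if a Cayley--Menger determinant vanishes, and show by Gr\"obner basis computations that ghost walls occur only on a proper subvariety of the space $\RR^3\times\SO(3)$ of drone positions. The loudspeaker may be fixed or mounted on the drone. Their later papers treat restricted motions~\cite{BKground}, unknown emission times~\cite{BKmulti}, and path tracking~\cite{BKpath}.

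These guarantees concern exact data. Noise has been studied numerically, for example in~\cite{CTD,DPWLV}. Its theory is left as future work in~\cite{BK}, and the talk~\cite{Btalk} points out that the exceptional positions make the problem ill-conditioned. The difficulty is that a test for noisy data must accept small values of the determinant. Knowing that a polynomial is nonzero does not tell us the rate at which small values become rare. That rate depends on the singularities of its zero set.

Our main results, Theorems~\ref{tFixed} and~\ref{tMain}, find this rate. When every distance has an error of at most $\eps$, the probability that Algorithm~\ref{aDetect} can make a wrong match is bounded as follows, up to constant factors.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c}
loudspeaker & upper bound, all rooms & lower bound, some room\\ \hline
fixed & $\eps\log(1/\eps)$ & $\eps\log(1/\eps)$\\
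mounted, away from the walls & $\eps\log(1/\eps)$ & $\eps\log(1/\eps)$\\
mounted, unrestricted & $\eps^{3/4}\log^5(1/\eps)$ & $\eps^{3/4}$
\end{tabular}
\end{center}
Neither the room nor the array is assumed to be generic. The lower bounds already occur in box-shaped rooms, and they apply to every test on quadruples that accepts all correct matches. Letting $\eps\to0$ recovers both main theorems of~\cite{BK}.

For a fixed loudspeaker, the key is that the determinant is quadratic in the translation of the drone. For a mounted loudspeaker it is a quartic, and we bound its log canonical threshold. Thresholds were used to measure the failure probability of an algebraic test by Lin, Uhler, Sturmfels and B\"uhlmann~\cite{LUSB}, in statistics. The idea of constraining the worst singularities of a divisor by a vanishing theorem is due to Nadel~\cite{Nadel}.

\section{Preliminaries}

We use the model of~\cite{BK}: ray acoustics, a known emission time, and first-order echoes only. Walls in the same plane count as one wall. The microphones have known non-coplanar positions $m_1,\dots,m_4\in\RR^3$ in the coordinates of the drone. When the drone is in position $(t,R)\in\RR^3\times\SO(3)$, they are at $t+Rm_i$.

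Let $\lambda_i(x)=\lambda_i(0)+\ip{n_i,x}$ be the barycentric coordinates with respect to the $m_i$. Then
\begin{equation}\label{eqN}
\sum_i n_im_i^T=I,\qquad\text{and}\qquad \sum_i c_in_i=0\iff c_1=c_2=c_3=c_4 .
\end{equation}
For $u\in\RR^4$, thought of as four squared distances, put $v_i=u_i-|m_i|^2$ and
\begin{equation}\label{eqf}
y(u)=-\frac12\sum_i v_in_i,\qquad f(u)=|y(u)|^2-\sum_i\lambda_i(0)v_i .
\end{equation}
The polynomial $f$ is a nonzero constant multiple of the Cayley--Menger determinant, and part~(a) below reformulates \cite[Proposition~1.1]{BK}.

\begin{prop}\label{pBasic}
Let $u,w\in\RR^4$.
\begin{enumerate}[label=(\alph*)]
\item We have $|y(u)-m_j|^2=u_j+f(u)$ for all $j$. If $u_j=|s-m_j|^2$ for all $j$, then $y(u)=s$ and $f(u)=0$.
\item We have $f(u+w)=f(u)-\sum_i\lambda_i(y(u))w_i+\frac14\bigl|\sum_i w_in_i\bigr|^2$.
\end{enumerate}
\end{prop}

\begin{proof}
The unique affine function with values $v_j$ at the $m_j$ is
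\[
\sum_i v_i\lambda_i(x)=|y(u)|^2-f(u)-2\ip{y(u),x}.
\]
Evaluating at $m_j$ gives the first statement. If $u_j=|s-m_j|^2$, this function is $|s|^2-2\ip{s,x}$, which gives the second. Part~(b) follows by expanding~\eqref{eqf}.
\end{proof}

Over extension fields of $\RR$, the symbols $\ip{x,x'}$ and $|x|^2=\ip{x,x}$ always refer to the \emph{bilinear} extension of the scalar product. A vector $x$ with $|x|^2=0$ is called isotropic.

\section{Remarks about small values and singularities}

We need three elementary estimates for a smooth real function $g$.
\begin{enumerate}[label=(S\arabic*)]
\item If $|g^{(k)}|\ge c>0$ on an interval, with $k\ge1$, then $\{|g|\le\eps\}$ has length at most $C_k(\eps/c)^{1/k}$; see~\cite{CCW}.
\item If the Hessian of $g$ is at most $-cI$ on a closed disc, with $c>0$, then $\{|g|\le\eps\}$ has area at most $4\pi\eps/c$. Indeed, $\partial_rg\le-cr$ in polar coordinates about the maximum point.
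\item Call $g$ \emph{tame} at a point if its value is nonzero, its gradient is nonzero, or its Hessian has rank at least two. Near such a point, $\{|g|\le\eps\}$ has volume $O(\eps\log(1/\eps))$. In the last case this follows from the normal form $\pm x_1^2\pm x_2^2+g_1(x_3,x_4,\dots)$ given by the Morse lemma with parameters.
\end{enumerate}

The \emph{log canonical threshold} $\lct(g)$ of a holomorphic function at a point is the supremum of the $c\ge0$ for which $|g|^{-2c}$ is locally integrable; we put $\lct(0)=0$. For a real polynomial function on a smooth variety we always mean the threshold of its complexification. We use the following known facts.
\begin{enumerate}[label=(L\arabic*)]
\item The threshold is preserved by pulling back along a submersion, and does not increase on restriction to a submanifold. If $x$ is a new variable, then $\lct(x^2+g)=\min\{1,\frac12+\lct(g)\}$ at a common zero of $x$ and $g$. See~\cite[\S8]{Kollar} and~\cite[\S9.5]{Laz}.
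\item If $g$ is real and $\lct(g)\ge c>0$ at a real point of a smooth $d$-dimensional variety, then near that point the real set $\{|g|\le\eps\}$ has volume $O(\eps^c\log^{d-1}(1/\eps))$. This follows from a resolution of singularities over $\RR$; see~\cite[Chapter~7]{AGV} and~\cite{Saito}.
\item (Varchenko) In two variables, $\lct(g)$ is the infimum of $(w+1)/\val(g)$ over all local coordinates $x_1,x_2$ and all $w\ge1$. Here $\val(g)$ is the least value of $aw+b$ over the monomials $x_1^ax_2^b$ of $g$. See~\cite[Theorem~6.40]{KSC} and~\cite{Collins}.
\item (Nadel) Let $S$ be an effective divisor on a smooth complex projective variety $X$, and let $c>0$ be rational. The multiplier ideal $\mathcal J(cS)$ vanishes exactly where $S$ has threshold at most $c$. If $L$ is a divisor with $L-K_X-cS$ nef and big, then $H^i(X,\mathcal O(L)\otimes\mathcal J(cS))=0$ for $i>0$. See~\cite[Theorem~9.4.8]{Laz}.
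\item A nonzero polynomial of degree at most four in each variable has threshold at least $1/4$ everywhere. To see this, integrate one variable at a time. For $c<1/4$, H\"older's inequality bounds the integral over a disc by a constant times $|a|^{-2c}$, where $a$ is the leading coefficient.
\end{enumerate}
Fact (L5) also applies to polynomials of degree at most four in a point $\nu$ of the unit sphere. Indeed, after a rotation any real point is the origin of the chart
\begin{equation}\label{eqChart}
\nu=\bigl(\xi+\xi',\ i(\xi'-\xi),\ 1-\xi\xi'\bigr)/(1+\xi\xi').
\end{equation}
There a polynomial of degree $k$ in $\nu$ is a unit times a polynomial of degree at most $k$ in each of $\xi,\xi'$.

Call a point of a plane curve \emph{mild} if it is a smooth point, a node, an ordinary cusp, or an ordinary tacnode. The thresholds at such points are $1$, $1$, $5/6$, and $3/4$. Points of curves are taken over an algebraically closed field of characteristic zero.

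\begin{lemma}\label{lQuartic}
A reduced plane quartic has at most one point that is not mild. If a plane quartic has three non-collinear nodes, then all its points are mild.
\end{lemma}

\begin{proof}
On a reduced curve, a point that is not mild is either a unibranch point of type $A_4$, with $\delta$-invariant two, or has $\delta\ge3$. A quartic with $r$ components has $\sum\delta\le2+r$. So two such points force the quartic to be reducible. Curves of degree at most three have no $A_4$ point, hence $\sum\delta\ge6$ and $r=4$. But four distinct lines cannot have two triple points.

If the three coordinate points are nodes, the equation is $g(yz,zx,xy)=0$ for a quadratic form $g$ of rank at least two. Off the coordinate triangle the curve is isomorphic to part of the conic $g=0$, so it has at worst nodes. A side of the triangle that contains a further singular point is a component. It then meets the residual cubic in three distinct points, hence transversally.
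\end{proof}

Let $\KK$ be the function field of the real projective conic $|\eta|^2=0$. The field $\RR$ is algebraically closed in $\KK$, so $-1$ is not a square in $\KK$. In particular, a nonzero vector of $\KK^3$ that is orthogonal to a nonzero real vector is not isotropic.

\begin{lemma}\label{lK}
Let $Y\colon\RR^2\to\RR^3$ be a homogeneous quadratic map with no nonzero real zero, and let $\Lambda\colon\KK^2\to\KK^3$ be linear and injective. If the values of $Y$ and $\Lambda$ together span $\KK^3$, then all points of the projective quartic $|Y(T)+\Lambda(T)|^2=0$ are mild.
\end{lemma}

\begin{proof}
We first show that for $0\ne T\in\KK^2$,
\begin{equation}\label{eqStar}
|Y(T)|^2\ne0,\ \text{and no nonzero isotropic vector of $\KK^3$ is orthogonal to $Y(T)$.}
\end{equation}
The real binary quartic $g=|Y|^2$ is positive definite, so it has no linear factor over $\KK$, and $g(T)\ne0$. If $Y(T)^\perp$ contains a nonzero isotropic vector, it is a hyperbolic plane. Comparing discriminants then shows that $-g(T)$ is a square. If $g$ has a repeated root, it is the square of a real form, and this is impossible. Otherwise we get a $\KK$-point of the genus one curve $z^2=-g$, that is, a real morphism from the conic to this curve. Such a morphism is constant, but the curve has no real point. This proves~\eqref{eqStar}.

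Put $Z=Y+\Lambda$ and suppose that some point is not mild. Then there is such a point $T$ in $\KK^2$. Indeed, if the quartic is reduced, the point is unique by Lemma~\ref{lQuartic}, hence defined over $\KK$, and it is not at infinity by~\eqref{eqStar}. If the quartic is not reduced, it is twice a conic, since $g$ has no linear factor over $\KK$. We can then take $T=0$.

We have $Z(T)=0$. For $T\ne0$ this follows from~\eqref{eqStar}, since the vanishing of $|Z|^2$ and of its radial derivative $2\ip{Z,Z+Y}$ makes $Z(T)$ isotropic and orthogonal to $Y(T)$. Writing $Y(\cdot,\cdot)$ for the symmetric bilinear map of $Y$, we obtain
\[
Z(T+t)=\Lambda_1(t)+Y(t),\qquad \Lambda_1=\Lambda+2Y(T,\cdot).
\]
The quadratic form $|\Lambda_1|^2$ is nonzero. For $T=0$ this holds because $\KK^3$ has no totally isotropic plane, and for $T\ne0$ because $\Lambda_1(T)=Y(T)$. Since the point is not a node, this form has a radical vector $T'\ne0$. Since it is not a cusp, $\ip{\Lambda_1(T'),Y(T')}=0$. Now~\eqref{eqStar} gives $\Lambda_1(T')=0$.

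It follows that $T\ne0$ and that $T,T'$ is a basis. As $\Lambda(T)=-Y(T)$ and $\Lambda(T')=-2Y(T,T')$, the spanning hypothesis says that $Y(T)$, $Y(T')$, $Y(T,T')$ are independent. Give $x$ weight two and $z$ weight one. The part of lowest weight of $|Z(T+xT+zT')|^2$ is $|xY(T)+z^2Y(T')|^2$. As a quadratic form in $(x,z^2)$ it has determinant $|Y(T)\times Y(T')|^2$, which is nonzero by~\eqref{eqStar}. So the point is an ordinary tacnode, a contradiction.
\end{proof}

\section{Wall detection with a tolerance}

Assume that the walls, the loudspeaker, and the point $t$ lie in the ball of radius $\rho$ about the origin. A \emph{random position} is one drawn from a bounded probability density on $\{|t|\le\rho\}\times\SO(3)$. Every measured path length differs from the true one by at most $\eps\le1/2$. The errors may depend on the position in any way.

The distance from a mirror point to a microphone is at most $\rho'=4\rho+\max|m_i|$. For $r\in\RR^4$ write $r^2=(r_1^2,\dots,r_4^2)$. Let $K$ be a Lipschitz constant, for the maximum norm on $[-1,\rho'+1]^4$, of both $r\mapsto f(r^2)$ and $r\mapsto y(r^2)$. The following is the algorithm of~\cite{BK} with a tolerance added.

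\begin{algo}\label{aDetect}
The input consists of the measured path lengths at each microphone.
\begin{enumerate}[label=\arabic*.]
\item Form all quadruples $\tilde r$ with one path length from each microphone.
\item Accept $\tilde r$ if $|f(\tilde r^2)|\le K\eps$.
\item For each accepted quadruple, output $y(\tilde r^2)$ as a mirror point, in the coordinates of the drone.
\end{enumerate}
\end{algo}

The plane of a wall is the perpendicular bisector of the loudspeaker and the mirror point. By Proposition~\ref{pBasic}(a), the mirror point of every wall heard by all four microphones is found with error at most $K\eps$. We call a position \emph{$\eps$-good} if, whatever the errors are, every accepted quadruple comes from a single wall. Otherwise it is \emph{$\eps$-bad}.

For walls $W_1,\dots,W_4$, let $r_i$ be the distance from microphone $i$ to the mirror point of $W_i$, and put
\[
F(t,R)=f(r_1^2,\dots,r_4^2).
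\]
If the corresponding measured quadruple is accepted, then $|F|\le2K\eps$. So we have to bound the probability that $|F|$ is small.

Conversely, if $|F|\le\eps\min r_i$, then Proposition~\ref{pBasic}(a) gives $\bigl||y(r^2)-m_i|-r_i\bigr|\le\eps$ for all $i$. The quadruple $r$ is then a possible measurement of the single point $y(r^2)$. Every test on quadruples that accepts all correct matches must accept it.

The next two examples use $W_1=W_2=W_3\ne W_4$. Let $s$ and $s'$ be the two mirror points in the coordinates of the drone, and put $G=|s'-m_4|^2-|s-m_4|^2$. By Proposition~\ref{pBasic},
\begin{equation}\label{eq31}
F=\tfrac14|n_4|^2G^2-\lambda_4(s)\,G,\qquad y(r^2)=s-\tfrac12Gn_4 .
\end{equation}
Both rooms are boxes, so all first-order echoes are audible. We take the density to be bounded below near the position described, and $c>0$ denotes a small constant.

\begin{ex}\label{exLog}
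Take any drone, a sufficiently large cube, and two adjacent faces $W_1,W_4$. There is a position near the center where $G=\lambda_4(s)=0$ and these two functions have independent differentials.

Suppose first that the loudspeaker is fixed at the center. Place microphone~$4$ nearby, on the bisector of the two mirror points. Rotate the drone about it until the plane of the other microphones passes through $s$. These rotations change $\lambda_4(s)$ to first order and fix $G$, while translations change $G$.

If the loudspeaker is mounted, place it at the center and rotate about it until $\lambda_4(s)=0$. Then translate along the normal of $W_4$ until $G=0$. This translation changes $G$ to first order and fixes $\lambda_4(s)$, while the rotations change $\lambda_4(s)$.

In both cases, consider the nearby positions with
\[
\sqrt\eps\le|G|\le c,\qquad \bigl|\lambda_4(s)-\tfrac14|n_4|^2G\bigr|\le c\eps/|G| .
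\]
Their probability is at least a constant times $\eps\log(1/\eps)$. By~\eqref{eq31} they are $\eps$-bad. The false output is at distance at least a constant times $\sqrt\eps$ from every true mirror point, which is far more than the accuracy $K\eps$.
\end{ex}

\begin{ex}\label{ex34}
Mount the loudspeaker at the origin of the drone, and let
\[
m_1=(0,0,-1),\quad m_2=(\tfrac12,0,-1),\quad m_3=(0,\tfrac12,-1),\quad m_4=(0,0,4).
\]
Let $W_1$ be the floor and $W_4$ the ceiling of a wide box of height $4$. Let $H$ be twice the height of the loudspeaker, $\nu$ the downward unit vector in the coordinates of the drone, and $z$ the third coordinate of $\nu$. Then $s=H\nu$ and $s'=(H-8)\nu$, so
\[
G=16(4+4z-H),\qquad 5\lambda_4(s)=Hz+1=(2z+1)^2-zG/16 .
\]
At $H=2$, $z=-1/2$ the loudspeaker is at height $1$, microphone~$4$ is at height $3$, and the other heights are within $\sqrt3/4$ of $1/2$. So the drone is inside the room. The functions $G$ and $2z+1$ vanish there and have independent differentials. The nearby positions with
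\[
c\sqrt\eps\le|G|\le2c\sqrt\eps,\qquad |2z+1|\le\eps^{1/4}
\]
are $\eps$-bad by~\eqref{eq31}, and their probability is at least a constant times $\eps^{3/4}$.
\end{ex}

\section{A loudspeaker fixed in the room}

\begin{theorem}\label{tFixed}
Consider a room with $N$ walls and a fixed loudspeaker, and a drone with four non-coplanar microphones in a random position. Let $\delta\ge2\eps$. Outside a set of positions of probability at most
\[
C\,N^4\,\frac\eps\delta\,\log\frac\delta\eps,
\]
every quadruple accepted by Algorithm~\ref{aDetect} comes from mirror points at mutual distances less than $\delta$. The constant $C$ depends only on the $m_i$, on $\rho$, and on the bound for the density.

In particular, if the mirror points are at least $\delta$ apart, this bounds the probability of an $\eps$-bad position. For every drone there is a room in which the order $\eps\log(1/\eps)$ is attained.
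\end{theorem}

Even when the mirror points are not separated, it follows that with the stated probability every output lies within $K(\delta+\eps)$ of a true mirror point. The proof has three steps.
\begin{enumerate}[label=\arabic*.]
\item A Gaussian integral in $t$ reduces the problem to an estimate for a symmetric matrix depending on $R$.
\item A local criterion, stable under perturbation, gives this estimate away from one exceptional configuration.
\item Near that configuration, the same criterion applies after rescaling.
\end{enumerate}

\begin{proof}
The last statement is Example~\ref{exLog}. Fix mirror points $s_1,\dots,s_4$ whose diameter is at least $\delta$, and put $B=\sum s_in_i^T$. Since $s_i-s_j=B(m_i-m_j)$, the operator norm satisfies $\delta/C\le\|B\|\le C$. Here and below, $C$ denotes constants with the dependence stated in the theorem. We have
\[
v_i=|t|^2+2\ip{t,Rm_i-s_i}+|s_i|^2-2\ip{s_i,Rm_i}.
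\]
By~\eqref{eqN} and~\eqref{eqf}, $F$ is a polynomial of degree at most two in $t$, with quadratic part $t^TAt$, where
\[
A=(R-B)(R-B)^T-I=BB^T-BR^T-RB^T .
\]
Put $\Phi(A)=\det(I+A^2)^{-1/4}$. We will prove that
\begin{equation}\label{eqDecay}
\int_{\SO(3)}\Phi(\xi A)\,dR\le\frac{C}{\xi\|B\|}\qquad(\xi>0).
\end{equation}

Let us first deduce the theorem. Our density is at most a constant times $e^{-|t|^2}$. So we may take $t$ Gaussian with density proportional to $e^{-|t|^2}$, and $R$ independent and uniform. Diagonalizing $A$ and evaluating the Gaussian integral gives $|\mathbb E_t\,e^{i\xi F}|\le\Phi(\xi A)$. Esseen's concentration inequality~\cite{Esseen} and~\eqref{eqDecay} now give
\[
\Pr(|F|\le2K\eps)\le C\eps\int_0^{1/\eps}|\mathbb E\,e^{i\xi F}|\,d\xi
\le C\eps\int_0^{1/\eps}\min\Bigl\{1,\frac1{\xi\delta}\Bigr\}d\xi
\le C\frac\eps\delta\log\frac\delta\eps .
\]
Summing over at most $N^4$ quadruples proves the theorem.

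To prove~\eqref{eqDecay}, let $\sigma_2(A)$ be the sum of the principal $2\times2$ minors. Call a smooth family $A(\theta)$ of symmetric $3\times3$ matrices, $\theta\in\RR^3$, \emph{admissible} at $\theta_0$ if one of the following holds there.
\begin{enumerate}[label=(\roman*)]
\item In some orthonormal basis, a $2\times2$ minor has nonzero value or nonzero gradient.
\item The Hessian of $\sigma_2(A)$ is negative definite on some plane.
\item $A\ne0$, and $\det A$ has a nonzero fourth derivative in some direction.
\end{enumerate}

\begin{claim}\label{cLocal}
If $A$ is admissible at $\theta_0$, there is a neighborhood $U$ of $\theta_0$ such that $\int_U\Phi(\xi\tilde A)\,d\theta=O(1/\xi)$, uniformly in $\xi>0$ and in all families $\tilde A$ sufficiently $C^4$-close to $A$.
\end{claim}

If $g$ is a $2\times2$ minor of $\tilde A$, or $g=\sigma_2(\tilde A)/3$, then $\Phi(\xi\tilde A)\le\xi^{-1}|g|^{-1/2}$. In cases (i) and (ii), the set $\{|g|\le x\}$ has volume $O(x)$ by (S1) and (S2), so the integral of $|g|^{-1/2}$ is uniformly bounded. In case (iii), $\Phi(\xi\tilde A)$ is at most a constant times $\xi^{-1/2}\min\{1,|\xi^2\det\tilde A|^{-1/2}\}$. By (S1), the integral of this minimum is at most a constant times $\int_0^1(\xi x)^{-1/2}dx=2\xi^{-1/2}$. This proves the claim.

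Write $B=\kappa B_1$ with $\kappa=\|B\|$, so that
\[
A_1:=A/\kappa=\kappa B_1B_1^T-B_1R^T-RB_1^T .
\]
We also allow $\kappa=0$. Then $(\kappa,B_1,R)$ ranges over a compact set.

\begin{claim}\label{cAdm}
The family $R\mapsto A_1$ is admissible at $R_0$, in exponential coordinates, unless $\kappa B_1=2R_0$.
\end{claim}

Multiplying $B_1$ and $R$ on the right by $R_0^T$, we may assume $R_0=I$. Write $R=\exp\hat\theta$, where $\hat\theta x=\theta\times x$. The part of $x^TA_1x$ that is linear in $\theta$ is
\begin{equation}\label{eqLin}
2\ip{\theta,x\times B_1^Tx}.
\end{equation}
If $A_1(0)$ has rank at least two, then (i) holds.

Suppose the rank is one, say $A_1(0)=ae_3e_3^T$ with $a\ne0$, and that (i) fails. Then~\eqref{eqLin} vanishes for all $x\perp e_3$, so $B_1^T$ acts on $e_3^\perp$ as a scalar $\beta$. For such $x$, the equation $A_1(0)x=0$ reads $(\kappa\beta-1)B_1x=\beta x$. It follows that $\beta=0$ or $\kappa\beta=2$, and that $B_1=\diag(\beta,\beta,b)$ for some $b$. If $\beta=0$, then $b=\pm1$ and $\sigma_2(A_1)=-|e_3\times Re_3|^2$, so (ii) holds. If $\kappa\beta=2$, then $\det A_1=4a\beta^2(1-\cos\theta_3)^2$ on the $\theta_3$-axis, so (iii) holds.

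Finally, suppose $A_1(0)=0$. Then $I-\kappa B_1$ is orthogonal if $\kappa>0$, and $B_1$ is skew if $\kappa=0$. So $B_1$ is normal, and we can identify $\RR^3$ with $\CC\times\RR$ so that $B_1^T(x',x_3)=(\omega x',bx_3)$. For $\theta=(\theta',0)$, the form~\eqref{eqLin} is $2x_3\ip{\theta',i(\omega-b)x'}$. Therefore
\[
\sigma_2(A_1)=-|\omega-b|^2|\theta'|^2+O(|\theta'|^3).
\]
So (ii) holds unless $B_1=bI$, and in that case $\kappa b=2$. This proves the claim.

By Claims~\ref{cLocal} and~\ref{cAdm} and compactness, it remains to bound the contribution to~\eqref{eqDecay} from an arbitrarily small neighborhood of $\{B=2R\}$. By polar decomposition we may assume $B=2I+E$ and $R=\exp\hat\theta$, with $E$ symmetric and $E,\theta$ small. Then
\[
A=2(E-\hat\theta^2)+O\bigl(\|E\|^2+\|E\||\theta|+|\theta|^4\bigr).
\]
Hence the analytic family $A(s^2E,s\theta)/(2s^2)$ converges to $A_0=E-\hat\theta^2$ as $s\to0$, with all derivatives, uniformly on bounded sets.

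The family $A_0$ is admissible at $\theta_0$ whenever $(E,\theta_0)\ne(0,0)$. To check this, note that $x^TA_0x=x^TEx+|\theta\times x|^2$, whose gradient in $\theta$ vanishes only if $\theta_0\times x=0$. If $A_0(\theta_0)$ has rank at least two, (i) holds. If $A_0(\theta_0)=ae_3e_3^T\ne0$ and (i) fails, then $\theta_0=0$. In this case $\det A_0=a\theta_3^4$ on the $\theta_3$-axis, which gives (iii). If $A_0(\theta_0)=0$, then $\theta_0\ne0$. For increments $\theta'\perp\theta_0$ the linear part of $x^TA_0x$ is $-2\ip{\theta_0,x}\ip{\theta',x}$, which gives (ii).

Now apply Claim~\ref{cLocal} on the compact set $\frac12\le\max\{\|E\|^{1/2},|\theta|\}\le1$ and scale back. There is $s_0>0$ such that, for $s\le s_0$ and every $E$, the $\theta$ with $s/2\le\max\{\|E\|^{1/2},|\theta|\}\le s$ contribute at most $Cs^3/(\xi s^2)=Cs/\xi$. Summing over $s=2^{-j}s_0$ gives $C/\xi$. This proves~\eqref{eqDecay}.
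\end{proof}

\section{A loudspeaker on the drone}

When the drone carries the loudspeaker, the mirror points move with it. Example~\ref{ex34} shows that the bound of the last section then fails. The next theorem says that no room and no drone has a worse exponent than that example.

\begin{theorem}\label{tMain}
Consider a room, and a drone in a random position that carries a loudspeaker and four non-coplanar microphones.
\begin{enumerate}[label=(\alph*)]
\item The position is $\eps$-good outside a set of probability $O(\eps^{3/4}\log^5(1/\eps))$. The exponent $3/4$ cannot be increased in general.
\item There is a distance $r_0$, depending only on the drone, with the following property. If the loudspeaker stays at least $r_0$ away from all walls, the bound improves to $O(\eps\log(1/\eps))$. For every drone there is a room in which this order is attained.
\end{enumerate}
The implied constants may depend on the room, the drone, and the density.
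\end{theorem}

The statements about optimality are Examples~\ref{exLog} and~\ref{ex34}. For the upper bounds, fix walls $W_1,\dots,W_4$ that are not all equal. Take the loudspeaker as the origin of the drone, and rescale the parameter $t$ so that the loudspeaker is at $-t/2$. Let $W_i$ lie in the plane $\ip{\nu_i,x}=a_i/2$, with $|\nu_i|=1$, and put
\[
\tau_i=\ip{\nu_i,t},\qquad H_i=a_i+\tau_i .
\]
The vector from the loudspeaker to the mirror point of $W_i$ is $H_i\nu_i$. So
\begin{equation}\label{eqFm}
v_i=H_i\bigl(H_i-2\ip{\nu_i,Rm_i}\bigr),\qquad F=\frac14\Bigl|\sum_i v_in_i\Bigr|^2-\sum_i\lambda_i(0)v_i .
\end{equation}
The number $v_i/4$ is the product of the signed distances of the loudspeaker and of microphone $i$ from the plane of $W_i$. Hence $v_i\ge0$ whenever this echo is heard.

\begin{proof}[Proof of Theorem~\ref{tMain}(a)]
By compactness, it suffices to bound the volume of $\{|F|\le\eps\}$ near each zero of $F$ at which all $v_i\ge0$. Fix such a zero, and move the origin so that $t=0$ there. Give parallel walls the same normal $\nu_i$. We distinguish three cases. In the first two we show that $\lct(F)\ge3/4$, which suffices by (L2).

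\medskip
\noindent\emph{Case 1: after renumbering, $\nu_1=\nu_2=\nu_3\ne\nu_4$ and $m_4=0$.}
Here $F$ is a function of the independent variables $H=\tau_1$, $H_4$, and $\nu=R^T\nu_1$. We have
\[
F=|y_0-\tfrac12H_4^2n_4|^2-H_4^2,\qquad
y_0=-\frac12\sum_{i\le3}v_in_i=\tfrac12H^2n_4+H(\nu-b)+y_1(\nu),
\]
with $b$ constant and $y_1$ affine. If $H_4=0$ at our zero, then $y_0=0$ there. We can then replace $H_4$ by a coordinate $x$ with $F=|y_0|^2-x^2$. If $H_4\ne0$, completing the square in $H_4^2$ gives a coordinate $x$, again replacing $H_4$, with
\[
|n_4|^2F=x^2-\bigl(1+2\ip{y_0,n_4}-|y_0\times n_4|^2\bigr).
\]
The bracket is not identically zero, since its coefficient of $H^2$ is $|n_4|^2-|(\nu-b)\times n_4|^2$. The polynomial $|y_0|^2$ is also nonzero. Both have degree at most four in $H$ and in $\nu$. So (L5) and (L1) give $\lct(F)\ge3/4$.

\medskip
\noindent\emph{Case 2: the $\nu_i$ are not all equal, and we are not in Case 1.}
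We restrict $t$ to a real two-dimensional subspace $V$, to be chosen below, on which
\[
Y(t)=\sum_i\tau_i(t)^2n_i
\]
does not vanish identically. Let $\eta\in\KK^3$ be the generic point of the conic $|\eta|^2=0$.

\begin{claim}\label{cNadel}
Suppose $\lct(F)<3/4$ at our zero. Then, after a rotation of the coordinates of the drone, the projective quartic $|Y+\Lambda|^2=0$ has a point that is not mild, where
\[
\Lambda(t)=-4\sum_i x_i\tau_i(t)n_i,\qquad x_i=\ip{\nu_i,\eta}\ip{m_i,\eta},\qquad t\in V\otimes\KK .
\]
\end{claim}

To prove this, parametrize rotations by quaternions, $Rm=qm\bar q/|q|^2$, and put $t=T/|q|^2$ with $T=(T_1,T_2)\in V$. Then
\[
\mathcal F(q,T):=|q|^8F=\frac14\Bigl|\sum_i w_in_i\Bigr|^2-|q|^4\sum_i\lambda_i(0)w_i,
\]
where
\[
w_i=\bigl(a_i|q|^2+\tau_i(T)\bigr)\bigl(a_i|q|^2+\tau_i(T)-2\ip{\nu_i,qm_i\bar q}\bigr).
\]
This polynomial is homogeneous of degree eight if $q$ has weight one and $T$ has weight two. Its quartic part in $T$ is $|Y(T)|^2/4$.

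Let $\pi\colon X\to\PP^3$ be the $\PP^2$-bundle that compactifies the total space of $\mathcal O(2)^{\oplus2}$. It is a smooth toric variety with homogeneous coordinates $q,T_0,T_1,T_2$. The four coordinates of $q$ have the class $h$ pulled back from a hyperplane. The coordinates $T_1,T_2$ have a class $D$, and $T_0$ has class $D-2h$. Thus $-K_X=2h+3D$. The sections $T_1$, $T_2$, $T_0q_jq_k$ of $D$ have no common zero and define a birational map onto the image, so $D$ is nef and big. The equation $T_0^4\mathcal F(q,T/T_0)=0$ defines a real divisor $S\sim4D$, which cuts a quartic on every fiber.

By (L1), $S$ has threshold at most $c$ at some point, for a rational $c<3/4$. Let $\Sigma\ne\emptyset$ be the subscheme defined by $\mathcal J(cS)$. For $k\ge-2$ the class
\[
kh-K_X-cS=(k+2)h+(3-4c)D
\]
is nef and big. Moreover $H^i(X,kh)=H^i(\PP^3,\mathcal O(k))$, which vanishes for $i>0$. By (L4), for $k\ge-2$ the groups $H^i(\Sigma,kh)$ vanish for $i>0$, and $\CC[q]_k\to H^0(\Sigma,kh)$ is onto.

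Let $\mathfrak a\subset\CC[q]$ be the homogeneous ideal formed by the kernels of these maps. Its zero set is $\pi(\Sigma)$. For $k\ge-2$, the Hilbert function of $\CC[q]/\mathfrak a$ equals the polynomial $\chi(\Sigma,kh)$. This polynomial therefore takes the values $0,0,1$ at $k=-2,-1,0$. If it has degree three, then $\mathfrak a=0$. Otherwise it is $\binom{k+2}2$, and $\mathfrak a$ is generated by one linear form. This form can be taken real, since $S$ is real.

So $\pi(\Sigma)$ contains a plane defined over $\RR$. By (L1), the quartic over every complex point of this plane has a point that is not mild. Rotating the coordinates of the drone multiplies $q$ on the right by a unit quaternion, so we may assume that the plane consists of the pure quaternions. It then contains the conic of pure quaternions $\eta$ with $|\eta|^2=0$. On this conic $\eta m\bar\eta=2\ip{\eta,m}\eta$, and hence $4\mathcal F=|Y+\Lambda|^2$. Having a point that is not mild is a constructible condition on a quartic, so it also holds at the generic point of the conic. This proves Claim~\ref{cNadel}.

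\begin{claim}\label{cMild}
The subspace $V$ can be chosen, depending only on the $\nu_i$, so that for every rotation of the coordinates of the drone all points of $|Y+\Lambda|^2=0$ are mild.
\end{claim}

Put $\eta_i=\ip{m_i,\eta}$. The map $m\mapsto\ip{m,\eta}$ is injective on $\RR^3$. So at most one $x_i$ is zero, and $x_i\ne x_j$ whenever $i\ne j$ and $\nu_i=\nu_j$. We use~\eqref{eqN} repeatedly. In the first three situations below we check the hypotheses of Lemma~\ref{lK}.

\smallskip
\emph{Four distinct normals that span $\RR^3$.}
At most one triple of normals is dependent, so we may assume that all triples containing $\nu_4$ are independent. Take $V=\nu_4^\perp$. On $V$ we have $\tau_4=0$, while $\tau_1,\tau_2,\tau_3$ are pairwise independent, so their squares are linearly independent. Hence $Y$ has no nonzero real zero, its values span $\RR^3$, and $\Lambda$ is injective.

\smallskip
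\emph{Three distinct normals}, say $\nu_1=\nu_2$.
If the normals span a plane, let $V$ be that plane. Otherwise let $V=\{\tau_1=\tau_3+\tau_4\}$. In both cases $\tau_1,\tau_3,\tau_4$ are pairwise independent on $V$, and their squares are all equal only at $0$. So $Y$ has no nonzero real zero, and its values span the plane $\{\sum c_in_i\mid c_1=c_2\}$. Since $x_1\ne x_2$, the image of $\Lambda$ is not contained in this plane. If $\Lambda(t)=0$, then all $x_i\tau_i$ are equal. This forces $\tau_1=0$, and then $\tau_3=0$ or $\tau_4=0$. So $t=0$.

\smallskip
\emph{Four distinct normals in a plane.}
Let $V$ be that plane, say $V=e_3^\perp$. At most two of the directions make the same angle with a given line in $V$, so $Y$ has no nonzero real zero. Up to scaling there is a unique relation $\sum\kappa_i\nu_i\nu_i^T=0$. All $\kappa_i$ are nonzero, and taking traces gives $\sum\kappa_i=0$. The values of $Y$ span the plane $\{\sum c_in_i\mid\sum\kappa_ic_i=0\}$.

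Suppose the image of $\Lambda$ lies in this plane. Then the symmetric $2\times2$ matrix $M=\sum\kappa_i\eta_i\nu_i\nu_i^T$ annihilates the vector $(\ip{e_1,\eta},\ip{e_2,\eta})$. Its off-diagonal entry is a linear form in $\eta$ that vanishes at the four points of the conic where $\ip{e_1,\eta}\ip{e_2,\eta}=0$. So this entry is zero, and hence $M=0$. By uniqueness of the relation all $\eta_i$ are equal, which is false.

Now suppose $\Lambda(t)=0$, so that $x_i\tau_i=c$ for all $i$ and some $c\in\KK$. If $c=0$, then $t=0$. If $c\ne0$, then
\[
\sum_i\kappa_i/\eta_i=c^{-1}\sum_i\kappa_i\ip{\nu_i,\eta}\tau_i=0 .
\]
But the $m_i$ span $\RR^3$, so one of them is parallel to no other. A nonzero isotropic vector is not orthogonal to two independent real vectors. So the corresponding term $\kappa_i/\eta_i$ has a pole on the conic that no other term has, a contradiction. Thus $\Lambda$ is injective.

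\smallskip
\emph{Two distinct normals.}
Say $\nu_i=\nu$ for $i\in J$ and $\nu_i=\nu'$ otherwise, where $|J|\le2$. Let $V$ be their span, with coordinates $\tau=\ip{\nu,t}$ and $\tau'=\ip{\nu',t}$. With $n=\sum_{i\in J}n_i$ and $M=\sum_{i\in J}n_im_i^T$ we have
\[
Y=(\tau^2-\tau'^2)n,\qquad -\tfrac14\Lambda=\tau\ip{\nu,\eta}M\eta+\tau'\ip{\nu',\eta}(\eta-M\eta).
\]
The origin is a node unless $|M\eta\times\eta|^2=-\ip{\eta,M\eta}^2$ vanishes, that is, unless the symmetric part of $M$ is a scalar. As $M$ is singular, it would then be skew. For $|J|=2$ this is impossible because $I-M$ is singular too. For $|J|=1$ it forces $M=0$, which is Case~1. So the origin is a node.

Next, let $t\ne0$ be real with $\tau=\pm\tau'$. The point at infinity in this direction is a node if $|n\times\Lambda(t)|^2\ne0$. Since $n$ is real, it suffices that $\Lambda(t)\notin\KK n$. This holds because the $x_i\tau_i$ with $i\notin J$ are not all equal. So the quartic has three non-collinear nodes, and Lemma~\ref{lQuartic} applies.

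This proves Claim~\ref{cMild}. Together with Claim~\ref{cNadel}, it settles Case~2.

\medskip
\noindent\emph{Case 3: all $\nu_i$ are equal.}
Now $F$ is a function of $H=\tau_1$ and $\nu=R^T\nu_1$. Let $(0,\nu_0)$ be our zero. By affine interpolation there are scalars $\alpha,\sigma$, vectors $b,p,d$, and a matrix $U$ with
\begin{equation}\label{eqInt}
a_i=\alpha+\ip{b,m_i},\qquad a_im_i=p+U^Tm_i,\qquad a_i^2=\sigma-2\ip{d,m_i}
\end{equation}
for all $i$. The $a_i$ are not all equal, so $b\ne0$. Multiplying the first equation by $a_i$ and comparing with the third gives
\begin{equation}\label{eqRel}
\sigma=\alpha^2+\ip{b,p},\qquad -2d=\alpha b+Ub .
\end{equation}
From~\eqref{eqFm} we get $F=AH^2+2PH+Q$, where
\begin{align*}
A&=|b|^2-2\ip{b,\nu},\qquad P=\ip{\nu-b,U\nu+d}-\alpha,\\
Q&=|U\nu+d|^2-\sigma+2\ip{p,\nu}.
\end{align*}
Put $\Delta=P^2-AQ$. For fixed $\nu$, the set of $H$ with $|F|\le\eps$ has length at most a constant times
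\[
\min\bigl\{\eps|\Delta|^{-1/2},\ \eps^{1/2}|A|^{-1/2}\bigr\}\le\bigl(\eps^3/|A\Delta|\bigr)^{1/4}.
\]
Suppose $\lct(A\Delta)\ge1/4$ at $\nu_0$. By (L2) and a dyadic decomposition, the integral of $\min\{1,(\eps^3/|A\Delta|)^{1/4}\}$ near $\nu_0$ is $O(\eps^{3/4}\log^2(1/\eps))$, and we are done. So assume from now on that $\lct(A\Delta)<1/4$.

We work in the ring $\RR[\nu]/(|\nu|^2-1)$, in which elements of degree one are prime. Leading forms lie in the domain $\RR[\nu]/(|\nu|^2)$, so degrees add under multiplication. Put $\ell_0=1-\ip{\nu,\nu_0}$.

\begin{claim}\label{cDisc}
We have $\Delta=c_0\ell^4$ with $\ell\in\{A,\ell_0\}$ and $c_0\in\RR$. If $c_0\ne0$, then $A(\nu_0)=0$.
\end{claim}

We may assume $\Delta\ne0$. Then $\lct(\Delta)\ge1/4$ by (L5), so $A(\nu_0)=0$. Either $A$ has multiplicity one at $\nu_0$, or it is a multiple of $\ell_0$. In the chart~\eqref{eqChart} at $\nu_0$, the function $\ell_0$ is a unit times $\xi\xi'$. Write $\Delta=\ell_0^j\Delta_1$ with $\ell_0\nmid\Delta_1$. Being real, $\Delta_1$ vanishes identically on neither of the conjugate lines $\xi=0$ and $\xi'=0$. So its multiplicity is at most $4-j$. Let $\mu$ be the multiplicity of $A\Delta$ at $\nu_0$.

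Suppose $\mu\ge9$. If $j=4$ we are done. The only other possibility is that $j=3$ and that $\Delta_1$ has degree one and vanishes at $\nu_0$. Since $\deg AQ\le3$, the leading form of $\ell_0^3\Delta_1$ is then the square of that of $P$. So the leading form of $\Delta_1$ vanishes at the two simple zeros of that of $\ell_0$ on the conic. This makes $\Delta_1$ a multiple of $\ell_0$, a contradiction.

Suppose $\mu\le8$. By (L3) there are coordinates and a weight $w\ge1$ with $\val(A\Delta)>4w+4$. If $x_1$ divides the lowest homogeneous part of $A\Delta$ exactly $e$ times, then $\val(A\Delta)\le\mu+e(w-1)$. Hence $e\ge5$. Since $\mu\le8$, the tangent line $x_1=0$ equals its conjugate, so it is not a tangent line of $\ell_0$. Thus $5\le e\le1+(4-j)$. It follows that $j=0$, and that $A$ and $\Delta$ have multiplicities one and four. So $\val(\Delta)\le4w$ and $4<\val(A)\le w$.

Write $\Delta=A^k\Delta_2$ with $A\nmid\Delta_2$, and suppose $k\le3$. Then $\val(\Delta_2)>(3-k)w+4$. As $w>4$, every monomial $x_1^rx_2^s$ of $\Delta_2$ has $4r+s\ge4(4-k)$. On the smooth conic $A=0$, the function $x_2$ is a local parameter and $x_1$ vanishes to order greater than four. So $\Delta_2$ vanishes there to order at least $4(4-k)$. But it has at most $2(4-k)$ zeros on this conic. Hence $k=4$, and the claim is proved.

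\begin{claim}\label{cShape}
Either $F$ is tame at $(0,\nu_0)$, or $Q=0$ and $P=c\ell^2$ with $c^2=c_0$.
\end{claim}

Comparing leading forms in $P^2-AQ=c_0\ell^4$ shows that $c_0\ge0$, because $-1$ is not a square in $\KK$. Write $c_0=c^2$, so that $AQ=(P-c\ell^2)(P+c\ell^2)$. For a suitable sign of $c$ we get $P=c\ell^2+A\ell'$ with $\deg\ell'\le1$. Then
\[
Q=\ell'(A\ell'+2c\ell^2),\qquad F=(H+\ell')\bigl(A(H+\ell')+2c\ell^2\bigr).
\]
If $\ell'$ is not constant, then $P+c\ell^2=A\ell'+2c\ell^2$ has degree at most one, since $\deg Q\le2$. This forces $c\ne0$ and makes the leading forms of $A$ and $\ell$ proportional. Both functions vanish at $\nu_0$, so they are proportional, and $P+c\ell^2$ is a constant multiple of $A$. After changing the sign of $c$ if necessary, we may therefore assume that $\ell'$ is constant.

If $\ell'=0$, the second alternative holds. If $\ell'\ne0$, then near our zero $F$ is a unit times $A(H+\ell')+2c\ell^2$, and $A(\nu_0)=0$. This function has nonzero gradient if $A$ does. Otherwise $A$ and $\ell$ are multiples of $\ell_0$, and its Hessian has rank two. This proves the claim.

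By (S3), it remains to exclude the second alternative. This is the only place where we use that the echoes are audible.

\begin{claim}
If $Q=0$ and $P=c\ell^2$, then $v_i<0$ at $(0,\nu_0)$ for some $i$.
\end{claim}

After rescaling $c$, write $P=c(\ip{e,\nu}-z)^2$ with $|e|=1$. If $c\ne0$, then $|b|^2=2\ip{b,\nu_0}$ and $z=\ip{e,\nu_0}$, and either $e=\nu_0$ or $e$ is parallel to $b$. Separate the even and odd parts of $Q$ and $P$ on the sphere. This gives scalars $\kappa,\gamma$ with
\begin{gather}
U^TU=\kappa I,\qquad p=-U^Td,\qquad \sigma=\kappa+|d|^2,\label{eqQ}\\
\tfrac12(U+U^T)=\gamma I+cee^T,\qquad d=U^Tb-2cze,\qquad \gamma=cz^2+\ip{b,d}+\alpha .\label{eqP}
\end{gather}
By~\eqref{eqRel} and~\eqref{eqQ} we have $\alpha^2-\kappa=\ip{d,d+Ub}=\frac14(\alpha^2-\kappa)|b|^2$. Comparing also the two formulas for $d$, we obtain
\begin{equation}\label{eqTwo}
(\alpha^2-\kappa)(4-|b|^2)=0,\qquad(\alpha I+U+2U^T)b=4cze .
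\end{equation}
The matrix $U$ is a multiple of an orthogonal $3\times3$ matrix. If $c=0$, it follows that $U=\gamma I$ and $d=\gamma b$, and~\eqref{eqInt} gives $(a_i-\gamma)m_i=-\gamma^2b$. The $m_i$ are not collinear, so $\gamma=0$. But then $d=0$ and $\sigma=0$, so all $a_i$ vanish, which is false.

So $c\ne0$ and $\kappa>0$. Since $U$ commutes with its symmetric part, it acts on $e$ as the scalar $\chi=\gamma+c$, and on $e^\perp\cong\CC$ as a complex number $\omega$ with real part $\gamma$. Here $\chi^2=\omega\bar\omega=\kappa$.

Suppose $b$ is not parallel to $e$, so that $e=\nu_0$. Then~\eqref{eqTwo} gives $\alpha+\omega+2\bar\omega=0$. Hence $\omega=\gamma$ and $\alpha^2=9\kappa$, so $|b|=2$. With $|b|^2=2\ip{b,\nu_0}$ this gives $b=2\nu_0$, a contradiction.

Thus $b=2ze$ with $z\ne0$. Now~\eqref{eqP} and~\eqref{eqTwo} give
\[
\alpha=-\chi-2\gamma,\qquad d=2z\gamma e,\qquad(\chi+3\gamma)(z^2-1)=0 .
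\]
If $z^2\ne1$, then $\alpha^2=\kappa/9$ and $|b|^2\ne4$, contrary to~\eqref{eqTwo}. So $z=\pm1$ and $b=2\nu_0$. Choose $m_i$ not parallel to $e$. Since $p$ is parallel to $e$, the second equation in~\eqref{eqInt} shows that $a_i=\omega=\gamma$. As $c\ne0$, we get $\chi=-\gamma$ and $\alpha=-\gamma$. Therefore
\[
v_i=a_i\bigl(a_i-\ip{b,m_i}\bigr)=a_i\alpha=-\gamma^2=-\kappa<0
\]
at $(0,\nu_0)$. This proves the claim, and part~(a) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}(b)]
Every echo has path length at least $r_0$. By (S3) and compactness, it suffices to find $r_0$ such that, for any four planes that are not all equal, $F$ is tame at each zero with $r_1\ge r_0$.

Suppose there is a sequence of quadruples of planes, with zeros at which $F$ is not tame and $r_1\to\infty$. Move each zero to $(t,R)=(0,I)$, and orient the normals so that $H_i\ge0$ there. By Proposition~\ref{pBasic}(a), the $r_i$ are the distances of the microphones from one point, so the differences $H_i-H_1$ are bounded. Change notation and write $H_i=1/s+a_i+\tau_i$, where $s\to0$, $a_1=0$, and the $a_i$ are bounded. By~\eqref{eqFm}, $s^2F$ is a polynomial in $s,a_i,\nu_i,t,R$, whose value at $s=0$ is
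\[
F_0=\Bigl|\sum_i\bigl(a_i+\ip{\nu_i,t-Rm_i}\bigr)n_i\Bigr|^2-1 .
\]
Pass to a subsequence along which the pairs $(a_i,\nu_i)$ converge. Tameness is an open condition in the $C^2$ topology. So we reach a contradiction if suitable multiples of the functions $F$ converge to a function that is tame at $(0,I)$.

\smallskip
Suppose first that the four limit pairs are not all equal. We show that $F_0$ is tame. Put $\Gamma=\sum n_i\nu_i^T$, so that $\nu_i-\nu_j=\Gamma^T(m_i-m_j)$. The Hessian in $t$ is $2\Gamma^T\Gamma$, which settles the case of rank at least two. If $\Gamma=0$, then $F_0=|b|^2-2\ip{b,R^T\nu_1}$ with $b=\sum a_in_i\ne0$, which is tame.

If $\Gamma$ has rank one, the $\nu_i$ are collinear points of the sphere, so they take exactly two values. Let $J$ be the index set of one value, and put $n=\sum_{i\in J}n_i$. Splitting off the component along $n$ gives $F_0=x^2+|w(R)|^2-1$. Here $x$ can replace one of the coordinates of $t$, and $w$ takes values in the plane $n^\perp$. We need to show that $|w|^2$ has nonzero Hessian at a critical zero. Put $w_0=w(I)$, a unit vector, and $\omega_i=\ip{w_0,n_i}$. Then
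\[
|w|^2-1=|w-w_0|^2-2\tr\bigl((R-I)M\bigr),\qquad M=\sum_i\omega_im_i\nu_i^T .
\]
At a critical point, $M$ is symmetric and the differential of $w$ is orthogonal to $w_0$. So the first summand has a Hessian of rank at most one. The $\omega_i$ are not all zero, and they sum to zero over $J$ and over its complement. Since the $m_i$ are affinely independent, $M\ne0$. Its eigenvalues are $\mu_1,\mu_2,0$, so the Hessian of the second summand has eigenvalues $2\mu_2$, $2\mu_1$, $2(\mu_1+\mu_2)$. At least two of these are nonzero, and the two Hessians cannot cancel.

\smallskip
Now suppose that all four pairs converge to $(0,\nu)$. Let $\delta>0$ be the largest of the norms of the $(a_i,\nu_i-\nu_1)$. We may assume that $(a_i,\nu_i-\nu_1)/\delta$ converges to $(a_i',\nu_i')$. The first of these limits is zero, but not all are. For every $s$, the polynomial $s^2F$ vanishes when the four planes coincide. Hence $s^2F/\delta$ converges to a directional derivative of $F_0$, namely
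\[
-2\Bigl\langle R^T\nu,\ \sum_i\bigl(a_i'+\ip{\nu_i',t-Rm_i}\bigr)n_i\Bigr\rangle .
\]
If all $\nu_i'$ vanish, this is a nonzero linear function of $R^T\nu$, which is tame. Otherwise $\Gamma'=\sum n_i\nu_i'^T\ne0$. The function is affine in $t$, with gradient $-2\Gamma'^TR^T\nu$. Where this gradient vanishes, its derivative in $R$ does not. The Hessian then has a zero block in $t$ and a nonzero mixed block, so its rank is at least two. This completes the proof.
\end{proof}

\section{Conclusion}

Echo sorting with four microphones on a drone remains correct under small measurement errors, outside a set of positions whose size we have estimated. Our bounds show in particular that $F$ is a nonzero polynomial for every wrong assignment of walls. Since $\RR^3\times\SO(3)$ is irreducible, they contain the theorems of~\cite{BK} that the bad positions for exact data lie in a subvariety of dimension at most five.

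For a fixed loudspeaker, and for a mounted one that stays away from the walls, the worst-case failure probability has exact order $\eps\log(1/\eps)$. For an unrestricted mounted loudspeaker the optimal exponent is $3/4$. We have not determined whether a logarithmic factor is needed in that case, nor whether the constants in Theorem~\ref{tMain} can be made uniform over rooms as in Theorem~\ref{tFixed}.

\end{document}
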